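\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{question}[thrm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ecc}{ecc}

\begin{document}

\title[The threshold for eccentricities in flip-graphs]{The exact threshold for eccentricities in the flip-graphs of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a triangulation of a convex polygon with $n$ vertices, and let $\Delta=n-3-k$ be the largest number of its interior edges at a vertex. Pournin proved that $T$ has eccentricity $n-3+k$ in the flip-graph when $k\leq n/2-2$, and that this eccentricity characterizes $k$ when $k\leq n/8-5/2$. He asked for which $k$ the characterization holds. We show that it holds exactly when $k\leq n/2-3$. The reason is that all triangulations with $k>n/2-2$ have eccentricity at least $\lfloor 3n/2\rfloor-5$, which is sharp. We also extend the formula $n-3+k$ past $k=n/2-2$ when $T$ has many vertices with two or more interior edges. Finally, for $4\leq\Delta<n/2-1$ and $n\geq14$, we show that the largest possible eccentricity is $n-3+k$ and that the smallest is $3n/2+\Theta(n/\Delta)$, up to an additive constant.
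\end{abstract}
\maketitle

\section{Introduction}

A convex polygon with $n$ vertices is triangulated by any $n-3$ pairwise non-crossing diagonals. These are the \emph{interior edges} of the triangulation. Each of them is a diagonal of the quadrilateral formed by its two triangles, and exchanging it for the other diagonal is called a \emph{flip}. The triangulations and their flips form the \emph{flip-graph} of the polygon, which is the graph of the associahedron \cite{Lee}.

The diameter of this graph is $2n-10$ when $n>12$. Sleator, Tarjan, and Thurston proved this for large $n$ \cite{STT}, and Pournin for all $n>12$ \cite{P14}. Individual distances are less accessible: Dorfer recently showed that computing them is NP-hard \cite{Dorfer}. This article is about an intermediate quantity. The \emph{eccentricity} $\ecc(T)$ of a triangulation $T$ is the maximum of the distance $d(T,U)$ over all triangulations $U$ of the same polygon.

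Call \emph{degree} of a vertex the number of interior edges incident to it, and write the largest degree in $T$ as $n-3-k(T)$. The triangulations with $k(T)=0$ are the \emph{combs}, and $k(T)$ is the distance from $T$ to the nearest comb. Going through that comb gives the bound
\begin{equation}\label{eq.comb}
\ecc(T)\leq n-3+k(T).
\end{equation}

Eccentricities were studied by Pournin in \cite{P19}. His two main theorems are that (\ref{eq.comb}) is an equality when $k(T)\leq n/2-2$ and that, for $k\leq n/8-5/2$, the triangulations of eccentricity $n-3+k$ are exactly those with $k(T)=k$. For $k(T)>n/2-2$, he obtains the lower bound $n+(k(T)-21)/4$, which stays below $5n/4$. We know of no later improvement of these results.

Our first theorem replaces that lower bound.

\begin{thrm}\label{T.floor}
Every triangulation $T$ of a convex polygon with $n$ vertices satisfies
$$
\ecc(T)\geq n-3+\min\{k(T),\lfloor n/2\rfloor-2\}.
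$$
\end{thrm}

It yields the optimal range for Pournin's characterization, and thereby answers Question 5.4 of \cite{P19}.

\begin{thrm}\label{T.char}
Let $n\geq7$ and $0\leq k\leq n-5$. The conditions $\ecc(T)=n-3+k$ and $k(T)=k$ define the same triangulations of a convex polygon with $n$ vertices if and only if $k\leq n/2-3$.
\end{thrm}

Equality in (\ref{eq.comb}) can fail as soon as $k(T)>n/2-2$ \cite[Theorem 5.1]{P19}. It persists, however, over a longer range that depends on $T$. The first main theorem of \cite{P19} is the case $t=0$ of the following statement.

\begin{thrm}\label{T.exact}
Let $v$ be a vertex of degree $n-3-k$ in a triangulation $T$ of a convex polygon with $n$ vertices. Suppose that at least $t$ vertices, distinct from $v$ and not adjacent to it, have degree at least two. If $k\leq n/2-2+t/6$, then $\ecc(T)=n-3+k$.
\end{thrm}

Question 5.5 of \cite{P19} asks for the set $E(n,k)$ of the eccentricities of the triangulations with $n$ vertices and $k(T)=k$, when $k>n/2-2$. Whether this set contains $n-3+k$ is singled out there as an open case.

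\begin{thrm}\label{T.range}
Let $n\geq14$ and $n/2-2<k\leq n-7$. Write $\Delta=n-3-k$.
\begin{enumerate}[\rm(i)]
\item The largest element of $E(n,k)$ is $n-3+k$.
\item Its smallest element is at least $3n/2+n/(900\Delta)-11$.
\item If $\Delta>10$, it contains every integer $e$ such that
$$
3n/2+5n/(\Delta-10)+6\leq e\leq n-3+k.
$$
\item If $k\leq 2n/3-4$, it contains every integer $e$ such that
$$
3n/2-5\leq e\leq n-3+k.
$$
If moreover $n$ is even, it has no other element.
\end{enumerate}
\end{thrm}

In particular, a triangulation whose degrees are all $o(n)$ can have eccentricity $3n/2+o(n)$, although the bound (\ref{eq.comb}) is then $2n-o(n)$.

The lower bounds in \cite{P19} are obtained by removing the ears of $T$ one at a time. Our main step is to place an ear of the unknown triangulation $U$ at a well-chosen vertex, and to contract both boundary edges at that vertex. Section \ref{S.tools} collects the tools we borrow. The double contraction is introduced in Section \ref{S.exact}, where Theorem \ref{T.exact} is proven. Theorems \ref{T.floor} and \ref{T.char} are proven in Section \ref{S.floor}, and Theorem \ref{T.range} in Section \ref{S.range}. Section \ref{S.final} describes what remains open.

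\section{Notation and earlier tools}\label{S.tools}

All polygons are convex, and their boundary edges count as edges of their triangulations. Two vertices are \emph{neighbors} in $T$ when an edge of $T$ joins them. A vertex is an \emph{ear} when its degree is $0$, and a \emph{turn} when its degree is at least $2$. If $n\geq4$, there are at least two ears, and no two ears are consecutive. The \emph{apex} of a boundary edge is the third vertex of its triangle. The two boundary edges at a vertex of degree $1$ have the same apex.

If $v$ has degree $n-3-k$ in $T$, we write $k_T(v)=k$. This is the number of triangles of $T$ that avoid $v$. It is also the number of \emph{non-neighbors} of $v$, a term that never includes $v$ itself. Thus $k(T)$ is the minimum of $k_T$. Recall from \cite{STT} that at most $n-3$ flips transform any triangulation into the comb at a prescribed vertex.

An \emph{arc} is a set of consecutive vertices. Let $I$ be an arc that misses at least two vertices. The \emph{contraction} $T/I$ is the triangulation obtained by discarding the triangles with two or more vertices in $I$, and merging $I$ into one vertex. Exactly $|I|-1$ triangles are discarded. When $I$ is a boundary edge, this is the vertex deletion of \cite{P14}. When we say that $c$ is \emph{merged into} $b$, the boundary edge $\{b,c\}$ is contracted and the resulting vertex is called $b$.

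The next lemma is the iterated form of a result from \cite[Section 2]{P14}.

\begin{lem}\label{L.contract}
Suppose that $f$ flips of a shortest path from $T$ to $U$ take place in quadrilaterals with at least two vertices in the arc $I$. Then
$$
d(T,U)\geq d(T/I,U/I)+f.
$$
Moreover, $f$ is at least the number of edges of $U\setminus T$ with both ends in $I$. If $I$ is a boundary edge with distinct apexes in $T$ and $U$, then $f\geq1$.
\end{lem}
\begin{proof}
Contract $I$ all along the path. A flip whose quadrilateral has at most one vertex in $I$ remains a flip, and any other flip leaves the contracted triangulation unchanged. Flips of the second kind include those that introduce an edge with both ends in $I$, and those that change the apex of a boundary edge contained in $I$.
\end{proof}

The following lemma is from \cite{P14}; see also \cite[Lemma 2.3]{P19}.

\begin{lem}\label{L.ear}
If $c$ is an ear of one of $T$ and $U$, and a turn of the other, then one of the two boundary edges $\varepsilon$ at $c$ satisfies $d(T,U)\geq d(T/\varepsilon,U/\varepsilon)+2$.
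\end{lem}

We say that $U$ is \emph{farthest} from $T$ when $d(T,U)=\ecc(T)$.

\begin{prop}\label{P.common}
A triangulation farthest from $T$ shares no interior edge with $T$. In particular, $\ecc(T)\geq n-3$.
\end{prop}
\begin{proof}
Suppose that $U$ shares an interior edge with $T$, and flip that edge in $U$ to get $U^+$. The reverse flip introduces an edge of $T$. By \cite[Lemma 3]{STT}, such a flip begins a shortest path to $T$. Hence $d(T,U^+)=d(T,U)+1$.
\end{proof}

We need the first main theorem of \cite{P19} in the detailed form given by Theorem 3.4 and Lemma 3.6 there. The non-neighbors of a vertex $v$ can always be ordered as $a_1,\ldots,a_k$ so that they can be removed from $T$ one after the other, from $a_k$ down to $a_1$, each being an ear when it is removed. Such an ordering is a \emph{shelling} of $T$ at $v$.

\begin{thrm}[Pournin]\label{T.P}
Let $a_1,\ldots,a_k$ be a shelling of $T$ at $v$, where $k\leq n/2-2$. There is a triangulation $U$ in which $v$ is an ear and each $a_i$ is joined by two interior edges to vertices outside $\{a_i,\ldots,a_k\}$. It satisfies
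$$
d(T,U)=\ecc(T)=n-3+k.
$$
\end{thrm}

We end with an elementary fact. A set of vertices is \emph{connected} in $T$ when it induces a connected subgraph of $T$.

\begin{prop}\label{P.two}
Let $W$ and $W'$ be connected in $T$ and contained in disjoint arcs. If exactly $e\geq1$ edges of $T$ join $W$ to $W'$, then these edges form a tree, and at most $e+1$ triangles of $T$ meet both $W$ and $W'$.
\end{prop}
\begin{proof}
The triangles that meet a connected set form a subtree of the dual tree of $T$. So do, therefore, the triangles that meet both $W$ and $W'$. An edge shared by two of the latter has an end in $W$, since otherwise it would separate two vertices of $W$. Likewise, it has an end in $W'$. This gives the bound on the number of triangles, and shows that the $e$ edges form a connected graph. A non-crossing cycle visits its vertices in cyclic order, so it cannot alternate between two disjoint arcs. The graph is thus a tree.
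\end{proof}

\section{Exact eccentricities further from combs}\label{S.exact}

Let $a$, $b$, $c$, $d$ be consecutive vertices, in either direction, of a polygon with at least five vertices. Merge $\{b,c,d\}$ into a vertex $v$, and consider a triangulation $U'$ of the smaller polygon, together with a neighbor $z$ of $v$ in $U'$. We define a triangulation $U'[z]$ of the original polygon as follows. The edge $\{v,z\}$ is opened into the two triangles $\{b,d,z\}$ and $\{b,c,d\}$. The other edges at $v$ are attached to $b$ or to $d$, according to the side of $\{v,z\}$ on which they lie. Contracting $\{b,c,d\}$ in $U'[z]$ gives back $U'$.

The next lemma is a relative of an inequality in \cite[Section 2.2]{P14}, where three deletions account for five flips. What matters here is that, in case (a), nothing is required of $U'$.

\begin{lem}\label{L.double}
Let $c$ be a turn of $T$, and let $T'=T/\{b,c,d\}$. Assume that
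\begin{enumerate}[\rm(a)]
\item $z=a$ and $b$ is not an ear of $T$, or that
\item $\{v,z\}$ is not an edge of $T'$.
\end{enumerate}
Then $d(T,U'[z])\geq d(T',U')+3$.
\end{lem}
\begin{proof}
Write $U=U'[z]$. As $c$ is an ear of $U$, Lemma \ref{L.ear} provides a boundary edge $\varepsilon$ at $c$ with $d(T,U)\geq d(T/\varepsilon,U/\varepsilon)+2$. The apex of $\{b,d\}$ in $U/\varepsilon$ is $z$. Its apex $q$ in $T/\varepsilon$ is the apex in $T$ of the other boundary edge at $c$, so $\{c,q\}$ is an interior edge of $T$.

In case (a), $\{a,c\}$ is not in $T$, and so $q\neq z$. In case (b), $q\neq z$ because $\{v,q\}$ is in $T'$. By Lemma \ref{L.contract}, contracting $\{b,d\}$ accounts for one more flip.
\end{proof}

A first consequence is that, close to combs, a farthest triangulation can be chosen knowing only the neighbors of one vertex.

\begin{lem}\label{L.uniform}
Fix a vertex $h$ and the set $N$ of its neighbors in some triangulation. Assume that $h$ has $k\leq n/2-2$ non-neighbors. There is a triangulation $U$ such that $d(T,U)\geq n-3+k$ for every $T$ in which the set of neighbors of $h$ is $N$.
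\end{lem}
\begin{proof}
We use induction on $k$. If no two non-neighbors of $h$ are consecutive, then $N$ determines $T$, and Theorem \ref{T.P} applies. This covers $k\leq1$.

Otherwise, the non-neighbors form at most $k-1$ maximal arcs. As $|N|\geq k+3$, at least three boundary edges have both ends in $N$. One of them has neither end next to $h$ on the boundary. Walking from that edge towards a non-neighbor, without passing through $h$, we find consecutive vertices $a$, $b$, $c$, $d$ such that $b$ and $c$ are in $N$, $d$ is a non-neighbor, and $\{b,h\}$ is not a boundary edge.

Consider any $T$ as in the statement. The vertex $b$ is not an ear. The vertex $c$ is a turn, because interior edges join it to $h$ and to the first vertex of $N$ beyond $d$. In $T/\{b,c,d\}$, the set of neighbors of $h$ does not depend on $T$, and there are $k-1\leq(n-2)/2-2$ non-neighbors. Let $U'$ be given by induction for this set. By Lemma \ref{L.double},
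$$
d(T,U'[a])\geq(n-2)-3+(k-1)+3=n-3+k,
$$
and $U'[a]$ does not depend on $T$.
\end{proof}

This uniformity is useful because Lemma \ref{L.ear} does not say which of the two edges is contracted. We can now apply that lemma many times in advance, whatever the outcomes.

\begin{definition}
A set $C$ of vertices is \emph{sparse} in $T$ when each $c\in C$ is incident to two edges of $T$ with the following properties: the other end of the edge is not in $C$, and there are vertices outside $C$ strictly on both sides of the edge.
\end{definition}

Turns that are pairwise non-adjacent in $T$ form a sparse set. As the graph $T$ is $3$-colorable, any $t$ turns include at least $t/3$ pairwise non-adjacent ones.

\begin{lem}\label{L.sparse}
Let $C$ be sparse in $T$, and let $U'$ triangulate the polygon formed by the vertices outside $C$. There are triangulations $U$ and $T'$ such that
$$
d(T,U)\geq d(T',U')+2|C|,
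$$
where $T'$ is obtained from $T$ by merging each vertex of $C$, one at a time, into a vertex next to it on the boundary.
\end{lem}
\begin{proof}
Build $U$ from $U'$ by adding the vertices of $C$ one at a time, each as a new ear. Now treat them in the reverse order. When $c$ is treated, it is an ear of the current contraction of $U$. It is a turn of the current contraction of $T$, because the two edges in the definition are still distinct and interior. Apply Lemma \ref{L.ear} at $c$. Whichever edge is contracted, the effect on $U$ is to remove the ear $c$.
\end{proof}

\begin{thrm}\label{T.sparse}
Let $k_T(h)=k$, and suppose that $r$ non-neighbors of $h$ form a sparse set in $T$. If $k\leq(n+r)/2-2$, then $\ecc(T)=n-3+k$.
\end{thrm}
\begin{proof}
Let $C$ be that sparse set. In every triangulation $T'$ that Lemma \ref{L.sparse} can produce, $h$ has the same neighbors as in $T$, and $k-r\leq(n-r)/2-2$ non-neighbors. By Lemma \ref{L.uniform}, some $U'$ is at distance at least $(n-r)-3+(k-r)$ from all of them. Lemma \ref{L.sparse}, applied to this $U'$, gives $\ecc(T)\geq n-3+k$. The opposite inequality follows from (\ref{eq.comb}).
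\end{proof}

\begin{proof}[Proof of Theorem \ref{T.exact}]
Apply Theorem \ref{T.sparse} at $v$, with a set of at least $t/3$ pairwise non-adjacent turns among the non-neighbors of $v$.
\end{proof}

\section{Eccentricities of arbitrary triangulations}\label{S.floor}

Theorem \ref{T.floor} will be proven by induction, using contractions that account for three flips for every two vertices lost. Two such contractions suffice.

\begin{lem}\label{L.three}
Let $b$, $c$, $d$ be consecutive vertices, where $n\geq6$ and $c$ is a turn of $T$. If $b$ and $d$ are not both ears, or if $c$ has degree $2$, then
$$
\ecc(T)\geq\ecc(T/\{b,c,d\})+3.
$$
\end{lem}
\begin{proof}
Let $U'$ be farthest from $T'=T/\{b,c,d\}$. If $b$ or $d$ is not an ear, use case (a) of Lemma \ref{L.double} in the appropriate direction. Otherwise $c$ has degree $2$, its two interior edges become boundary edges, and the merged vertex $v$ is an ear of $T'$. By Proposition \ref{P.common}, $v$ is not an ear of $U'$. Any interior edge $\{v,z\}$ of $U'$ then satisfies case (b).
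\end{proof}

\begin{lem}\label{L.five}
Let $p_0$, $c$, $p_1$, $c'$, $p_2$ be consecutive vertices, where $n\geq7$. If $p_0$, $p_1$, and $p_2$ are ears of $T$, while $c$ and $c'$ have degree at least $3$, then
$$
\ecc(T)\geq\ecc(T/\{p_0,c,p_1,c',p_2\})+6.
$$
\end{lem}
\begin{proof}
Let $T'=T/\{p_0,c,p_1\}$, with merged vertex $v$. The degree of $v$ is two less than that of $c$, and the degree of $c'$ has dropped by one. Hence $v$ is not an ear of $T'$, and $c'$ is a turn of $T'$. Start from a triangulation farthest from $T''=T'/\{v,c',p_2\}$. Case (a) of Lemma \ref{L.double} gives a triangulation $U'$ with $d(T',U')\geq\ecc(T'')+3$. By construction, $U'$ contains $\{v,p_2\}$. This edge is not in $T'$, so case (b) applies to $T$ and $U'$ with $z=p_2$, and gives three more flips.
\end{proof}

A contraction may merge several vertices of large degree, and so bring $T$ very close to a comb. The next lemma shows that this can be avoided.

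\begin{lem}\label{L.choice}
If $n\geq7$ and $T$ is not a comb, then Lemma \ref{L.three} or Lemma \ref{L.five} applies to an arc that is disjoint from at least $(n-7)/2$ triangles of $T$.
\end{lem}
\begin{proof}
Call \emph{run} a maximal arc without ears. There are as many runs as ears, hence at least two. Every run contains a turn. Otherwise, all the boundary edges from the ear before the run to the ear after it would have the same apex. That apex would precede the first ear and follow the second, so $T$ would be a comb.

Call a run \emph{bad} when it consists of a single vertex of degree at least $3$, and \emph{good} otherwise. In each good run, choose a turn $c$ as follows. If an end of the run is a turn, take such an end. If not, take the first turn of the run clockwise. Lemma \ref{L.three} applies to the arc of three vertices centered at $c$. For two successive bad runs, Lemma \ref{L.five} applies to the arc made of these runs and of the three adjacent ears. In both cases, call \emph{site} the set of the vertices of the arc that are not ears. A site is connected in $T$, and a triangle that avoids it avoids the whole arc. A site has at most two vertices, unless it comes from a good run neither end of which is a turn, in which case it has three.

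There are two sites $W$ and $W'$ that involve no common run. This is clear with two good runs, with one good run and at least two bad ones, and with at least four runs that are all bad. The remaining cases do not occur. If there are only two runs and one is a single vertex, then the dual tree is a path whose two end triangles contain that vertex, so $T$ is a comb. If there are three runs, all bad, then $n=6$.

We claim that at most five vertices are ends of edges between $W$ and $W'$. We may assume that $|W|=|W'|=3$. Let $c$ be the turn chosen for $W$, and let $b\in W$ precede it. All the vertices before $c$ in its run have degree $1$. Hence the apex $x$ of $\{b,c\}$ is the vertex just before the ear that precedes this run. So $x$ is an end of another run, and it is a turn, because interior edges join it to $b$ and $c$. Since $|W'|=3$, it follows that $x\notin W'$. The only interior edge at $b$ is $\{b,x\}$, so $b$ has no neighbor in $W'$. This proves the claim.

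By Proposition \ref{P.two}, at most five of the $n-2$ triangles meet both $W$ and $W'$. One of the two sites is therefore avoided by at least $(n-7)/2$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.floor}]
We show by induction on $n$ that $\ecc(T)\geq n-3+j$ for every integer $j$ such that $j\leq k(T)$ and $2j+4\leq n$. If $j\leq0$, this follows from Proposition \ref{P.common}. If $j=k(T)$, it follows from Theorem \ref{T.P}. So assume that $j\geq1$ and $k(T)\geq j+1$. Then $n\geq7$, because $k(T)\leq1$ for a hexagon.

Let $I$ be the arc given by Lemma \ref{L.choice}. At least $\lceil(2j-3)/2\rceil=j-1$ triangles avoid the merged vertex of $T/I$. For any other vertex $h$,
\begin{equation}\label{eq.drop}
k_{T/I}(h)\geq k_T(h)-(|I|-1)\geq j+2-|I|.
\end{equation}

If $|I|=3$, then $k(T/I)\geq j-1$. By induction and Lemma \ref{L.three},
$$
\ecc(T)\geq(n-2)-3+(j-1)+3=n-3+j.
$$
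If $|I|=5$ and $k(T/I)\geq j-2$, then by induction and Lemma \ref{L.five},
$$
\ecc(T)\geq(n-4)-3+(j-2)+6=n-3+j.
$$

In the remaining case, $I=\{p_0,c,p_1,c',p_2\}$, and both inequalities in (\ref{eq.drop}) are equalities for some $h\notin I$. This means that $k_T(h)=j+1$, and that $h$ belongs to none of the four discarded triangles. The vertex $h$ is not a neighbor of both $c$ and $c'$, since $\{h,c,c'\}$ would then be a discarded triangle. By symmetry, assume that it is not a neighbor of $c$.

Let $T'=T/\{p_0,c,p_1\}$, with merged vertex $v$. Then $v$ is a non-neighbor of $h$, and $k_{T'}(h)=j-1\leq(n-2)/2-2$. Theorem \ref{T.P} gives a triangulation $U'$ that is farthest from $T'$, lies at distance $n-6+j$ from it, and has an interior edge $\{v,z\}$. By Proposition \ref{P.common}, this edge is not in $T'$. Case (b) of Lemma \ref{L.double} now gives $d(T,U'[z])\geq n-3+j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.char}]
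Let $k\leq\lfloor n/2\rfloor-3$. If $k(T)=k$, then $\ecc(T)=n-3+k$ by Theorem \ref{T.P}. Conversely, if $\ecc(T)=n-3+k$, then $k(T)\leq k$ by Theorem \ref{T.floor}, and $k(T)\geq k$ by (\ref{eq.comb}).

For the other values of $k$, recall Theorem 5.1 of \cite{P19}: whenever $n/2-2<l\leq n-5$, some triangulation $T_l$ satisfies $k(T_l)=l$ and $\ecc(T_l)\leq n-4+l$. If $k\geq\lfloor n/2\rfloor-1$, then $T_k$ satisfies the second condition of the theorem but not the first. If $k=\lfloor n/2\rfloor-2$, then $k+1\leq n-5$, and Theorem \ref{T.floor} shows that $\ecc(T_{k+1})=n-3+k$. So $T_{k+1}$ satisfies the first condition but not the second.
\end{proof}

\section{Eccentricities at a given distance from combs}\label{S.range}

This section proves Theorem \ref{T.range}. We first show that small degrees force the eccentricity above $3n/2$. The argument combines Lemma \ref{L.sparse} and Theorem \ref{T.floor} with the shelling technique of \cite[Section 3]{P19}. The constants are not optimized.

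\begin{lem}\label{L.lower}
If $n\geq5$, $k(T)>n/2-2$, and the largest degree in $T$ is $\Delta$, then
$$
\ecc(T)\geq\frac{3n}{2}+\frac{n}{900\Delta}-11.
$$
\end{lem}
\begin{proof}
By Theorem \ref{T.floor}, we may assume that $\Delta\leq n/240$. As $\Delta\geq2$, this gives $n\geq480$. The \emph{length} of an arc will mean its number of boundary edges.

We first choose an arc $I$ to contract. By \cite[Proposition 4.3]{P19}, the three edges of some triangle of $T$ cut off arcs of length at most $n/2$. One of these arcs, say $\Pi$, has length at least $n/3$. The triangle under the edge that cuts off an arc splits this arc in two. Passing repeatedly to the longer part, we find an edge $\{u,w\}$ of $T$ that cuts off a sub-arc of $\Pi$ of length $L$, where $n/30<L\leq n/15$. At least $2n/15$ boundary edges of $\Pi$ lie beyond one end of this sub-arc, say beyond $w$.

Among the $L-1$ vertices strictly between $u$ and $w$, let $R$ be the set of those adjacent to $u$ or $w$. Let $S$ be the set of the others, and $s=|S|$. On this side of $\{u,w\}$, the triangles that contain $u$ or $w$ triangulate the polygon $R\cup\{u,w\}$. Every interior edge of this smaller triangulation contains $u$ or $w$, and $S$ is cut off by edges of $T$ between successive vertices of $R$. Set
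$$
\beta=2s+4-L=L+2-2|R|.
$$
Since $2\leq|R|\leq2\Delta$, we have $n/60+2<\beta\leq L$.

Any $\Delta+3$ consecutive vertices include a turn. Indeed, every ear is next to a turn when $n\geq5$. So in an arc without turns, all inner vertices have degree $1$, and all boundary edges have the same apex. That apex has at most $\Delta+2$ neighbors.

Number the vertices beyond $w$ by $1,2,\ldots$. As $\Delta+3\leq5\Delta/2$, those numbered from $2$ to $\beta-1$ include at least $n/(150\Delta)-1$ turns. Choose among these turns a set $C$ of $r$ pairwise non-adjacent ones, with
\begin{equation}\label{eq.r}
r\geq\frac{n}{450\Delta}-\frac13.
\end{equation}
Let $I$ consist of $R$, $S$, $w$, and the first $\beta+r$ vertices beyond $w$. Then $|I\setminus C|=2s+4$. Since $\beta+r\leq3\beta/2\leq n/10$, the arc $I$ lies in $\Pi$ and contains neither end of $\Pi$.

The triangulation $T/I$ has $n'=n-2s-r-3\geq5n/6$ vertices. Its merged vertex is avoided by the triangles on the far side of the edge that cuts off $\Pi$, and there are at least $n/2-1$ of them. Its other vertices have degree at most $\Delta$. Hence $k(T/I)\geq n'/2-2$, and Theorem \ref{T.floor} gives a triangulation $U'$ with
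\begin{equation}\label{eq.outside}
d(T/I,U')\geq\frac{3n'-11}{2}.
\end{equation}

We now fill in the arc $I$. Triangulate the polygon $I\setminus C$ by the triangles of $T$ that meet $S$, together with the comb at $w$ on $I\setminus(C\cup S)$. The non-neighbors of $w$ in this triangulation are the $s$ vertices of $S$. Let $a_1,\ldots,a_s$ be a shelling at $w$, and let $U^*$ be the triangulation of $I\setminus C$ that Theorem \ref{T.P} provides. The two edges that the theorem assigns to $a_i$ are assigned to no other vertex. So at most one of the $2s+1$ interior edges of $U^*$ has no end in $S$. None of them ends at $w$.

Extend $U^*$ to a triangulation $U_1$ of the polygon formed by all the vertices outside $C$, in such a way that $U_1/(I\setminus C)=U'$. To do so, open an edge of $U'$ at the merged vertex into a triangle, and glue $U^*$ to the new side. Lemma \ref{L.sparse} gives $U$ and $T_1$ such that
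\begin{equation}\label{eq.first}
d(T,U)\geq d(T_1,U_1)+2r.
\end{equation}
Here $T_1$ agrees with $T$ on the side of $\{u,w\}$ that contains $R\cup S$.

Next, apply Lemma \ref{L.ear} at $a_s,\ldots,a_1$ in this order. When $a_i$ is treated, it is an ear of the current contraction of $T_1$. It is also a turn of the current contraction of $U_1$. Indeed, the ends of its two assigned edges have not been removed. These edges have not become boundary edges either, because an interior edge of $U_1$ with both ends kept only does so when the removed vertex is an ear of the current contraction of $U_1$. We obtain $T_2$ and $U_2$ such that
\begin{equation}\label{eq.second}
d(T_1,U_1)\geq d(T_2,U_2)+2s.
\end{equation}

The triangulation $T_2$ is $T_1$ with $S$ removed, and every vertex of $S$ has ended up merged into a vertex of $R$. The polygon $I\setminus(C\cup S)$ has $s+1$ interior edges in $U_2$, each the image of an interior edge of $U^*$. So at least $s$ of them have an end in $R$, and none ends at $u$ or $w$. These $s$ edges are not in $T_2$, where every interior edge that meets $R$ ends at $u$ or $w$. By Lemma \ref{L.contract}, $d(T_2,U_2)\geq d(T/I,U')+s$. Together with (\ref{eq.outside}), (\ref{eq.first}), and (\ref{eq.second}), this gives
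$$
d(T,U)\geq2r+3s+\frac{3(n-2s-r-3)-11}{2}=\frac{3n}{2}+\frac r2-10.
$$
The result now follows from (\ref{eq.r}).
\end{proof}

The matching upper bound comes from the following triangulations.

\begin{definition}
Partition the vertices into $m\geq3$ arcs $V_1,\ldots,V_m$, in clockwise order. Let $x_i$ be the first vertex of $V_i$, and $x_{m+1}=x_1$. A triangulation in which each $x_i$ is joined to $x_{i+1}$ and to all the other vertices of $V_i$ is a \emph{pinwheel of order $m$}.
\end{definition}

\begin{lem}\label{L.pinwheel}
A pinwheel of order $m$ has eccentricity at most $3n/2+5m/2-12$.
\end{lem}
\begin{proof}
Let $U$ be any triangulation. We treat the arcs one at a time, in some order. Once the arcs in a collection have been treated, the current triangulation will consist of the comb at $x_i$ on $V_i\cup\{x_{i+1}\}$ for each treated $V_i$, and of the triangulation $U^\circ$ obtained from $U$ by merging each treated $V_i$ into $x_i$.

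To treat $V_i$, let $P=V_i\setminus\{x_i\}$. If $P$ is empty, there is nothing to do. Otherwise, the triangles of $U^\circ$ that meet $P$ triangulate a polygon $P\cup N$, where $N$ is the set of the neighbors of $P$ outside $P$. Note that $N$ contains $x_i$ and $x_{i+1}$. At most $|P|+|N|-3$ flips turn this part into the comb at $x_i$, and the result has the required form.

For $j\neq i$, let $n_{ij}$ be the number of vertices of $V_j$ that have a neighbor in $V_i$ in the triangulation $U$. Call $V_i$ and $V_j$ \emph{linked} when $n_{ij}>0$. Let $\nu_i$ be the sum, over the arcs $V_j$ linked to $V_i$, of $1$ if $V_j$ is treated before $V_i$ and of $n_{ij}$ otherwise. Then $|N|\leq\nu_i+1$, so treating $V_i$ takes at most $|V_i|+\nu_i-3$ flips. This also holds when $P$ is empty, since $\nu_i\geq2$.

When all the arcs have been treated, at most $2m-6$ flips inside the polygon $x_1,\ldots,x_m$ lead to the given pinwheel. Its distance to $U$ is thus at most
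\begin{equation}\label{eq.sweep}
n-m-6+\sum_{i=1}^m\nu_i.
\end{equation}

Add up the values of $\sum\nu_i$ for one order and for its reverse. A linked pair contributes $n_{ij}+n_{ji}+2$. By Proposition \ref{P.two}, this equals $e_{ij}+3$, where $e_{ij}$ counts the edges of $U$ between $V_i$ and $V_j$. The numbers $e_{ij}$ sum to at most $n-3+m$. There are at most $2m-3$ linked pairs, because the corresponding segments $\{x_i,x_j\}$ do not cross. The total is therefore at most $n+7m-12$, and one of the two orders has $\sum\nu_i\leq n/2+7m/2-6$. Substituting this in (\ref{eq.sweep}) proves the lemma.
\end{proof}

A flip changes the eccentricity by at most one. Hence, along a path in the flip-graph, the eccentricity takes every integer value between its values at the two ends. We use this to get the intermediate values in Theorem \ref{T.range}. Recall that a \emph{zigzag} on $q\geq5$ vertices has two ears, and that its interior edges form a path $y_1,\ldots,y_{q-2}$ that alternates between the two arcs separating these ears.

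\begin{proof}[Proof of Theorem \ref{T.range}]
(i) The hypotheses imply that $k+7\geq13$. By \cite{P14} (see also \cite[Corollary 5.3]{P19}), some triangulation $T_0$ with $k+7$ vertices has largest degree $4$ and eccentricity $2(k+7)-10$. Let $h$ be a vertex of degree $4$ in $T_0$.

Inserting a new ear $p$ immediately after $h$ raises the eccentricity by at least one. To see this, take a triangulation farthest from the old one, rename $h$ as $p$ in it, and add $h$ as an ear. The edge $\{h,p\}$ has distinct apexes in the two new triangulations, and contracting it gives back the old pair, so Lemma \ref{L.contract} applies.

Perform $\Delta-4$ such insertions, and call $T^+$ the result. It has $n$ vertices, and $h$ has degree $\Delta$ in it. The inserted vertices have degree at most $1$. Only one other vertex changes degree, by one, and only when $\Delta\geq5$. So $k(T^+)=k$, and $\ecc(T^+)\geq2k+\Delta=n-3+k$. Together with (\ref{eq.comb}), this proves (i).

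(ii) This is Lemma \ref{L.lower}.

(iii) The range is empty unless $\Delta>20$. Let then $D=\lfloor(\Delta-1)/2\rfloor\geq10$. Let $w_0,\ldots,w_5$ be the neighbors of $h$ in $T_0$, clockwise. The edge $\{w_{i-1},w_i\}$ cuts off from $T^+$ a polygon $Q_i$, possibly reduced to that edge, in which each vertex has at most six neighbors.

In each $Q_i$, select every $(D-4)$-th vertex starting from $w_{i-1}$, and select $w_i$. Join successive selected vertices, and triangulate the polygon they form so that each has at most four selected neighbors, for instance by a zigzag. Then join each selected vertex to the unselected vertices between it and the next selected one. In this triangulation of $Q_i$, every vertex has at most $4+(D-5)+1=D$ neighbors. Making these replacements in $T^+$ yields a pinwheel, whose arcs start at $h$ and at the selected vertices. Its order is at most
$$
\frac{n}{D-4}+7\leq\frac{2n}{\Delta-10}+7.
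$$
By Lemma \ref{L.pinwheel}, its eccentricity is less than $3n/2+5n/(\Delta-10)+6$.

Aichholzer et al.\ \cite[Theorem 2]{A} proved that, for $D>6$, the triangulations of a convex polygon in which every vertex has at most $D$ neighbors induce a connected subgraph of the flip-graph. Applying this in each $Q_i$ gives a path from $T^+$ to the pinwheel. Along it, $h$ has degree $\Delta$, and all other degrees are at most $2D+1\leq\Delta$. All the eccentricities met along this path thus belong to $E(n,k)$.

(iv) Consider the pinwheel of order $3$ with
$$
|V_1|=\Delta,\qquad|V_2|=\lfloor(k+3)/2\rfloor,\qquad|V_3|=\lceil(k+3)/2\rceil.
$$
The degree of $x_1$ is $\Delta$. By Lemma \ref{L.pinwheel}, the eccentricity is at most $\lceil3n/2\rceil-5$. The triangles that avoid $x_1$ cover two polygons, $Q_2=V_2\cup\{x_3\}$ and $Q_3=V_3$. Each has at least five vertices, and the two numbers of vertices sum to $k+4$. Each contains $x_3$ and exactly one other neighbor of $x_1$.

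By flips inside $Q_3$, and then inside $Q_2$, turn each of them into the zigzag that has an ear at $x_3$ and whose vertex $y_1$ is the other neighbor of $x_1$. Along this path, every vertex other than $x_1$ has degree at most $|V_2|+1\leq(k+5)/2\leq\Delta$. So all the eccentricities met belong to $E(n,k)$.

In a zigzag on $q$ vertices, consider the vertices $y_i$ with $i$ even and $i\leq q-3$. There are at least $(q-4)/2$ of them. Each is joined to $y_{i-1}$ and $y_{i+1}$ by edges that separate the two ears. Taking these vertices in both zigzags gives a sparse set of $r\geq(k-4)/2$ non-neighbors of $x_1$. As $k\leq2n/3-4$, we have $k\leq(n+r)/2-2$. By Theorem \ref{T.sparse}, the path ends at a triangulation of eccentricity $n-3+k$, which proves the first assertion. The second follows from Theorem \ref{T.floor} and (\ref{eq.comb}).
\end{proof}

\section{Final remarks and questions}\label{S.final}

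The proof of Theorem \ref{T.char} shows that the bound $\lfloor3n/2\rfloor-5$ is attained for every $n\geq7$ by a triangulation with $k(T)=\lfloor n/2\rfloor-1$. When $n$ is even, it is attained throughout the range of Theorem \ref{T.range}(iv). When $n$ is odd, the set $E(n,k)$ is determined in that range except for one value, as we do not know when it contains $\lfloor3n/2\rfloor-5$. For larger $k$, the lower end of $E(n,k)$ is only located up to a constant factor in the term $n/\Delta$. Thus Question 5.5 of \cite{P19}, unlike Question 5.4, is not completely settled here.

\begin{question}
Is $E(n,k)$ always an interval of integers? What is its smallest element?
\end{question}

By Theorem \ref{T.range}, the bound (\ref{eq.comb}) is attained for every $k$ up to $n-7$ when $n\geq14$, and yet it can overestimate an eccentricity by $n/2-o(n)$. The pinwheels responsible for this gap have very few turns, while Theorem \ref{T.exact} shows that turns help to reach equality. This suggests a last question.

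\begin{question}
Does a uniformly random triangulation $T$ satisfy $\ecc(T)=n-3+k(T)$ with probability tending to $1$ as $n$ grows?
\end{question}

\begin{thebibliography}{9}

\bibitem{A}
O. Aichholzer, T. Hackl, D. Orden, P. Ramos, G. Rote, A. Schulz, and B. Speckmann, \emph{Flip graphs of bounded degree triangulations}, Graphs Combin. \textbf{29} (2013), 1577--1593. arXiv:0903.2184.

\bibitem{Dorfer}
J. Dorfer, \emph{Flip distance between triangulations of convex polygons is NP-complete}, arXiv:2602.22874 (2026).

\bibitem{Lee}
C. W. Lee, \emph{The associahedron and triangulations of the $n$-gon}, European J. Combin. \textbf{10} (1989), 551--560.

\bibitem{P14}
L. Pournin, \emph{The diameter of associahedra}, Adv. Math. \textbf{259} (2014), 13--42.

\bibitem{P19}
L. Pournin, \emph{Eccentricities in the flip-graphs of convex polygons}, J. Graph Theory \textbf{92} (2019), 111--129. Statement numbers refer to arXiv:1706.06456.

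\bibitem{STT}
D. D. Sleator, R. E. Tarjan, and W. P. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. \textbf{1} (1988), 647--681.

\end{thebibliography}

\end{document}
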